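\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newtheorem*{proposition}{Proposition}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\newcommand{\ot}{\otimes}
\newcommand{\ep}{\epsilon}
\newcommand{\si}{\sigma}
\newcommand{\la}{\lambda}
\newcommand{\Uq}{U_q(\widehat{sl_2})}
\newcommand{\HH}{H_{\frac12 XXZ}}
\newcommand{\ket}[2]{|{#1}{#2}\rangle}
\newcommand{\bra}[2]{\langle{#1}{#2}|}

\begin{document}

\title[Symmetries of the half-infinite XXZ chain]{The non-Abelian symmetries of the half-infinite XXZ spin chain from a one-site identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baseilhac and Belliard found that the Hamiltonian of the half-infinite XXZ spin chain commutes with one of four algebras of $q$-Onsager type, according to whether the boundary field is generic, triangular, diagonal or $U_q(gl_2)$-invariant. A short proof, common to the four cases, is given. It shows that a coideal subalgebra is a symmetry if and only if its generators satisfy one identity between $2\times2$ matrices. The exact commutator at every finite length is obtained at the same time.
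\end{abstract}

\maketitle

{\small MSC: 81R50; 81R10; 81U15.}

{\small {\bf Keywords}: XXZ spin chain, Boundary symmetry, Coideal subalgebras, $q$-Onsager algebra.}

\section{Introduction}

The XXZ Hamiltonian on the infinite line commutes with the quantum affine algebra $\Uq$, a fact which underlies the vertex operator solution of the model \cite{J92,DFJMN}. The mechanism is elementary. The commutator of a Chevalley generator with one Hamiltonian density is a difference of two terms, and these cancel between neighbouring bonds. When the chain has an end, one term survives there, and it must be compensated by the boundary interaction.

The model considered here has the formal Hamiltonian
\begin{equation}\label{H}
\HH=\sum_{j\geq1}h_{j+1,j}+h_B
\qquad\text{on}\qquad
\mathcal V=\cdots\ot\mathbb C^2\ot\mathbb C^2 ,
\end{equation}
where the sites are numbered from right to left. The density $h$ acts on the sites $j+1,j$ and the boundary term $h_B$ acts on site $1$:
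\begin{align*}
h&=-\tfrac12\big(\si_1\ot\si_1+\si_2\ot\si_2+\Delta_q\,\si_3\ot\si_3\big),
\qquad \Delta_q=\tfrac12(q+q^{-1}),\\
h_B&=-\frac1{\ep_++\ep_-}\Big(\frac{q-q^{-1}}4(\ep_+-\ep_-)\si_3+k_+\si_++k_-\si_-\Big).
\end{align*}
The $\si_a$ are the Pauli matrices, $\si_\pm=(\si_1\pm i\si_2)/2$, and $k_\pm,\ep_\pm$ are scalars with $\ep_++\ep_-\neq0$.

Baseilhac and Belliard \cite{BB17}, completing their work \cite{BB13}, attached a symmetry algebra to each of four types of boundary field. For a generic field they compute the commutators with the two generators of the $q$-Onsager algebra. For the other three types they report a longer direct calculation and give a second derivation by degeneration. That derivation takes six descendant generators of an infinite dimensional algebra $\mathcal A_q$, writes them as polynomials of degree up to four in the two basic generators \cite{BB10}, expands them in Chevalley generators, and passes to rescaled limits of the parameters. For finite chains, related results on the $q$-Onsager generators are found in \cite{D04,NRG,BGL}. For the half-infinite XXX chain, see \cite{GMR}.

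In this letter the four cases are proved together. We identify the terms which cancel between bonds, for \emph{every} element of the quantum affine algebra, as derivatives in the spectral parameters of the sites. For a coideal subalgebra, the symmetry of the whole chain then reduces to an identity on a single site. The calculation consists of the coproducts of two kinds of $q$-commutators, one $4\times4$ commutator and a few $2\times2$ commutators. The algebra $\mathcal A_q$, its descendants and their limits are not needed.

The ingredients have well-known ancestors. The bulk identity \eqref{bulk} is the infinitesimal form of Jimbo's intertwining relation for the $R$-matrix \cite{J86} and an analog of Sutherland's relation \cite{S70}. On Chevalley generators it is the calculation behind \cite{J92,BB17}. The one-site identity \eqref{one} is the infinitesimal form of the intertwining relation for the $K$-matrix \cite{MN,DM}, which was applied to finite chains in \cite{D04} and studied for the augmented and triangular algebras in \cite{BT,T20}. The generators and their coproducts appear in \cite{BB17}; see also \cite{R12,K12,T20}. What is offered here is the reduction to one site and the resulting proof. All the identities needed are verified below, without $R$- or $K$-matrices.

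Section 2 recalls the four algebras, checks that they are coideals and states the theorem. Section 3 proves it, and Section 4 contains some remarks.

\begin{notation}
We assume only $q\neq0,\pm1$, and write $[x,y]_q=qxy-q^{-1}yx$ and
\[
\la=\tfrac12(q-q^{-1}),\qquad \mu=q^2-q^{-2}=4\la\Delta_q,\qquad s=\ep_++\ep_- .
\]
Thus $q^{\pm1}=\Delta_q\pm\la$. Subalgebras contain the unit.
\end{notation}

\section{The four algebras and their action on the chain}

The central element $q^c$ of $\Uq$ acts as $1$ on the chain, so we work in the quotient $U$ by $q^c=1$. It has generators $e_i,f_i,t_i=q^{h_i}$ $(i=0,1)$, subject to the $q$-Serre relations and
\begin{gather*}
t_0t_1=t_1t_0=1,\qquad t_ie_j=q^{a_{ij}}e_jt_i,\qquad t_if_j=q^{-a_{ij}}f_jt_i,\\
[e_i,f_j]=\delta_{ij}\frac{t_i-t_i^{-1}}{q-q^{-1}},
\end{gather*}
where $a_{ii}=2$ and $a_{01}=a_{10}=-2$. Put $E_i=q^{-1}e_it_i^{-1}$ and $F_i=q^{-1}f_it_i$. The coproduct is given by $\Delta(t_i)=t_i\ot t_i$ and
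\begin{equation}\label{cop}
\begin{aligned}
\Delta(e_i)&=e_i\ot1+t_i\ot e_i,&\qquad \Delta(E_i)&=E_i\ot t_i^{-1}+1\ot E_i,\\
\Delta(F_i)&=F_i\ot1+t_i\ot F_i,& \Delta(f_i)&=f_i\ot t_i^{-1}+1\ot f_i .
\end{aligned}
\end{equation}
For $i\neq j$ it follows that
\begin{equation}\label{cop2}
\begin{aligned}
\Delta([e_1,e_0]_q)&=[e_1,e_0]_q\ot1+1\ot[e_1,e_0]_q+\mu E_1\ot e_0,\\
\Delta([f_i,f_j]_q)&=[f_i,f_j]_q\ot1+1\ot[f_i,f_j]_q+\mu f_j\ot F_i .
\end{aligned}
\end{equation}
Indeed, the mixed terms are $[e_1,t_0]_q\ot e_0+[t_1,e_0]_q\ot e_1$ in the first line and $f_j\ot[f_i,t_i]_q+f_i\ot[t_j,f_j]_q$ in the second. These four $q$-commutators equal $\mu E_1$, $0$, $\mu F_i$ and $0$.

A subalgebra $B\subset U$ is a \emph{left coideal subalgebra} if $\Delta(B)\subset U\ot B$. It is enough to check this on generators. The four subalgebras below are generated by the symmetry operators of \cite[Section 2]{BB17}, that is, by the images of the generators under the maps called $\psi,\psi_t,\psi_d,\psi_i$ there. In each case the coproducts are read off from \eqref{cop} and \eqref{cop2}, and they show that the subalgebra is a left coideal.

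\subsection{The $q$-Onsager algebra}
The subalgebra $B_g$ is generated by
\[
W_0=k_+e_1+k_-F_1+\ep_+t_1,\qquad W_1=k_-e_0+k_+F_0+\ep_-t_0 .
\]
Their coproducts are
\begin{align*}
\Delta(W_0)&=(k_+e_1+k_-F_1)\ot1+t_1\ot W_0,\\
\Delta(W_1)&=(k_-e_0+k_+F_0)\ot1+t_0\ot W_1 .
\end{align*}

\subsection{The triangular $q$-Onsager algebra}
The subalgebra $B_t$ is generated by $T_i=W_i|_{k_+=0}$ $(i=0,1)$ and
\[
P=\mu(\ep_-E_1+\ep_+f_0)+k_-Q,\qquad\text{where}\quad Q=[e_1,e_0]_q+[f_1,f_0]_q .
\]
The generator $\tilde{\mathsf P}_1$ of \cite{BB17} is $P$ plus an arbitrary scalar. The coproducts of $T_0,T_1$ are given above, and
\[
\Delta(P)=1\ot P+k_-Q\ot1+\mu E_1\ot T_1+\mu f_0\ot T_0 .
\]

\subsection{The augmented $q$-Onsager algebra}
The subalgebra $B_d$ is generated by $t_0,t_1$ and
\[
Z=\mu(\ep_+E_0+\ep_-f_1),\qquad \tilde Z=\mu(\ep_-E_1+\ep_+f_0).
\]
The generators $\mathsf K_0,\mathsf K_1,\mathsf Z_1,\tilde{\mathsf Z}_1$ of \cite{BB17} are $\ep_+t_1,\ep_-t_0,Z,\tilde Z$. One has
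\begin{align*}
\Delta(Z)&=1\ot Z+\mu(\ep_+E_0\ot t_1+\ep_-f_1\ot t_0),\\
\Delta(\tilde Z)&=1\ot\tilde Z+\mu(\ep_-E_1\ot t_0+\ep_+f_0\ot t_1).
\end{align*}

\subsection{The $U_q(gl_2)$ invariant $q$-Onsager algebra}
The subalgebra $B_{inv}$ is generated by $t_0,t_1,e_0,F_0$ and
\[
X=[e_1,e_0]_q+[f_0,f_1]_q ,
\]
whose coproduct is\footnote{The last term is misprinted with a minus sign in the arXiv version of \cite{BB17}.}
\[
\Delta(X)=X\ot1+1\ot X+\mu E_1\ot e_0+\mu f_1\ot F_0 .
\]
This subalgebra contains the remaining generators of \cite{BB17}, namely $f_0=qF_0t_1$ and
\begin{align*}
Y&=[X,e_0]=[[e_1,e_0],e_0]_q-q(q+q^{-1})f_1t_0,\\
\tilde Y&=[f_0,X]=[[f_1,f_0],f_0]_{q^{-1}}-q^{-1}(q+q^{-1})e_1t_0 .
\end{align*}

\subsection{The symmetry theorem}
Each site carries the evaluation representation
\begin{gather*}
\pi_\zeta(e_1)=\zeta\si_+,\qquad \pi_\zeta(f_1)=\zeta^{-1}\si_-,\qquad \pi_\zeta(t_1)=q^{\si_3},\\
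\pi_\zeta(e_0)=\zeta\si_-,\qquad \pi_\zeta(f_0)=\zeta^{-1}\si_+,\qquad \pi_\zeta(t_0)=q^{-\si_3}.
\end{gather*}
Note that $\pi_\zeta(E_i)=\pi_\zeta(e_i)$ and $\pi_\zeta(F_i)=\pi_\zeta(f_i)$. Set
\[
\pi=\pi_1,\qquad \pi'=\frac{d\pi_\zeta}{d\zeta}\Big|_{\zeta=1}.
\]
An element $x\in U$ acts on the first $N$ sites as $x^{(N)}=\pi^{\ot N}\Delta^{(N)}(x)$, where $\Delta^{(N)}:U\to U^{\ot N}$ is the iterated coproduct and $x^{(0)}$ is the counit of $x$. Let $\partial_jx^{(N)}$ be the same expression with $\pi$ replaced by $\pi'$ at site $j$, and put
\[
H_N=\sum_{j=1}^{N-1}h_{j+1,j}+h_B .
\]

The action of $x$ on $\mathcal V$ is formal, and we identify it with the sequence of its truncations, $x^{(\infty)}=(x^{(N)})_{N\ge1}$. The commutator with \eqref{H} is understood as in \cite{J92,BB17}: the local commutators are added, they cancel in pairs, and the uncancelled term which recedes to infinity is omitted. Equation \eqref{local} below shows that this term is $\la\partial_Nx^{(N)}$. In precise terms, therefore,
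\begin{equation}\label{def}
\big[\HH,x^{(\infty)}\big]=\Big([H_N,x^{(N)}]-\la\,\partial_Nx^{(N)}\Big)_{N\geq1}.
\end{equation}
For $x=W_0$, for instance, the omitted term is $\la(k_+\si_+-k_-\si_-)$ acting at site $N$ alone, exactly as in \cite[Section 2.5]{BB17}. The commutator \eqref{def} obeys the Leibniz rule in $x$, so it also agrees with the treatment of products in \cite[Section 3]{BB17}.

\begin{theorem}
Let the boundary parameters and the subalgebra $B$ be given by one line of the following table.\footnote{The special case is that of \cite[Section 3]{BB17}. The condition $k_\pm\neq0$ printed for it earlier in that paper is a misprint: $\pi(t_0)$ would not commute with $h_B$.}
\[
\begin{array}{l|l|l}
\text{boundary field}&\text{parameters}&B\\ \hline
\text{generic}&\text{arbitrary}&B_g\\
\text{triangular}&k_+=0&B_t\\
\text{diagonal}&k_\pm=0&B_d\\
\text{special}&k_\pm=0,\ \ep_+=1,\ \ep_-=0&B_{inv}
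\end{array}
\]
Then $[\HH,b^{(\infty)}]=0$ for every $b\in B$. That is,
\begin{equation}\label{main}
[H_N,b^{(N)}]=\la\,\partial_Nb^{(N)}\qquad\text{for all } b\in B,\ N\geq1 .
\end{equation}
\end{theorem}

\section{A one-site derivation of the symmetries}

We use two simple observations. First, call a linear map $d$ on $U$ a \emph{derivation} along a representation $\rho$ if $d(xy)=d(x)\rho(y)+\rho(x)d(y)$. Examples are $x\mapsto[M,\rho(x)]$ for a fixed matrix $M$, and the derivative of a family of representations passing through $\rho$. Derivations along $\rho$ form a vector space, and the kernel of each is a subalgebra.

Second, \emph{spin reversal}, that is, conjugation by $\si_1$ at every site, fixes $h$ and exchanges the indices $0,1$ in $\pi_\zeta$. Combined with $k_+\leftrightarrow k_-$ and $\ep_+\leftrightarrow\ep_-$, it fixes $h_B$ and exchanges $W_0\leftrightarrow W_1$ and $Z\leftrightarrow\tilde Z$. It also carries the triangular case $k_+=0$ to the case $k_-=0$.

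\begin{lemma}
For every $x\in U$,
\begin{equation}\label{bulk}
\big[h,(\pi\ot\pi)\Delta(x)\big]=\la\,(\pi'\ot\pi-\pi\ot\pi')\Delta(x).
\end{equation}
\end{lemma}

\begin{proof}
Both sides are derivations along $(\pi\ot\pi)\Delta$, so it suffices to take $x=t_i,e_i,F_i$. For $t_i$ both sides vanish, since $h$ conserves the total spin and $\pi'(t_i)=0$. For $e_1$ the claim is
\begin{equation}\label{four}
[h,\ \si_+\ot1+q^{\si_3}\ot\si_+]=\la\,(\si_+\ot1-q^{\si_3}\ot\si_+).
\end{equation}
In the eigenbasis of $\si_3$,
\[
\si_+\ot1\pm q^{\si_3}\ot\si_+=|u_\pm\rangle\bra{-}{-}+\ket{+}{+}\langle v_\pm| ,
\]
where $|u_\pm\rangle=\ket{+}{-}\pm q^{-1}\ket{-}{+}$ and $\langle v_\pm|=\bra{-}{+}\pm q\bra{+}{-}$. The matrix $\hat h=h+\Delta_q/2$ vanishes on $\ket{+}{+}$ and $\ket{-}{-}$, and acts as
$\left(\begin{smallmatrix}\Delta_q&-1\\-1&\Delta_q\end{smallmatrix}\right)$
on the other two basis vectors. Since $\Delta_q-q^{\mp1}=\pm\la$, we get $\hat h|u_+\rangle=\la|u_-\rangle$ and $\langle v_+|\hat h=-\la\langle v_-|$. This proves \eqref{four}.

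Replacing $q$ by $q^{-1}$ in \eqref{four} fixes $h$ and changes the sign of $\la$. This is the claim for $F_0$, because $\pi'(F_0)=-\si_+$. Spin reversal gives the claims for $e_0$ and $F_1$.
\end{proof}

\begin{proposition}
A left coideal subalgebra $B\subset U$ satisfies \eqref{main} if and only if
\begin{equation}\label{one}
[h_B,\pi(b)]=\la\,\pi'(b)
\end{equation}
for all $b$ in a set of generators of $B$.
\end{proposition}

\begin{proof}
Equation \eqref{one} is the case $N=1$ of \eqref{main}, so it is necessary. Conversely, the map $\varphi(x)=[h_B,\pi(x)]-\la\pi'(x)$ is a derivation along $\pi$. If it vanishes on generators of $B$, it vanishes on $B$. By coassociativity, the Lemma applies to any two adjacent sites:
\begin{equation}\label{local}
[h_{j+1,j},x^{(N)}]=\la\big(\partial_{j+1}x^{(N)}-\partial_jx^{(N)}\big),\qquad 1\leq j<N .
\end{equation}
Sum over $j$ and add the boundary term. Writing $\Delta(x)=\sum_r y_r\ot z_r$, we obtain
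\[
[H_N,x^{(N)}]-\la\,\partial_Nx^{(N)}
=[h_B,x^{(N)}]-\la\,\partial_1x^{(N)}
=\sum_r y_r^{(N-1)}\ot\varphi(z_r).
\]
For $x\in B$ all the $z_r$ can be chosen in $B$, so the right side is zero.
\end{proof}

The four algebras are left coideal subalgebras by Section 2. It remains to check \eqref{one} on their generators. We use
\[
q^{\si_3}=\Delta_q+\la\si_3,\qquad [\si_\pm,\si_\mp]_q=\la\pm\Delta_q\si_3 .
\]

\medskip
\noindent$\bullet$ {\bf Generic boundary field.}
Since $\pi(W_0)=k_+\si_++k_-\si_-+\ep_+(\Delta_q+\la\si_3)$, the boundary term can be written as
\[
h_B=\frac\la2\si_3-\frac{\pi(W_0)-\ep_+\Delta_q}{s}.
\]
Therefore
\[
[h_B,\pi(W_0)]=\frac\la2[\si_3,\pi(W_0)]=\la(k_+\si_+-k_-\si_-)=\la\pi'(W_0).
\]
Spin reversal gives the identity for $W_1$.

\medskip
\noindent$\bullet$ {\bf Triangular boundary field, $k_+=0$.}
The preceding calculation holds for all parameters, so it covers $T_0$ and $T_1$. Next,
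\[
\pi_\zeta(P)=\mu(\ep_-\zeta+\ep_+\zeta^{-1})\si_+
+k_-\big(\la(\zeta^2+\zeta^{-2})+\Delta_q(\zeta^2-\zeta^{-2})\si_3\big).
\]
Hence $\pi(P)=\mu s\si_++2\la k_-$ and $\pi'(P)=\mu(\ep_--\ep_+)\si_++4\Delta_qk_-\si_3$, and
\[
[h_B,\pi(P)]=\mu[sh_B,\si_+]=\mu\la(\ep_--\ep_+)\si_++\mu k_-\si_3=\la\pi'(P).
\]

\medskip
\noindent$\bullet$ {\bf Diagonal boundary field, $k_\pm=0$.}
Now $h_B$ is diagonal, so both sides of \eqref{one} vanish for $t_0,t_1$. The element $\tilde Z$ is $P$ at $k_-=0$, and $Z$ follows by spin reversal.

\medskip
\noindent$\bullet$ {\bf Special boundary field, $k_\pm=0$, $\ep_+=1$, $\ep_-=0$.}
Here $h_B=-\frac\la2\si_3$, so $[h_B,\si_\mp]=\pm\la\si_\mp$. This is \eqref{one} for $e_0$ and $F_0$. The matrices $\pi_\zeta(t_i)$ and
\[
\pi_\zeta(X)=(\zeta^2+\zeta^{-2})(\la+\Delta_q\si_3)
\]
are diagonal and have zero derivative at $\zeta=1$, so both sides of \eqref{one} vanish for $t_0,t_1,X$.

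\medskip
This proves the Theorem.\qed

\section{Concluding remarks}

For the generators checked in Section 3, the symmetry can also be expressed without omitting any term. The left tensor factors in their coproducts are combinations of $1,t_i,e_i,E_i,f_i,F_i,Q,X$, and $\pi'$ sends each of these to a traceless matrix. By \eqref{main}, the partial trace of $[H_N,b^{(N)}]$ over site $N$ is then zero. So for such a generator $b$, the coefficient in $[H_N,b^{(N)}]$ of any fixed product of Pauli matrices is exactly zero once $N$ lies beyond the support of that product.

Identity \eqref{main} also contains known symmetries of finite chains. If $\si_3^N$ denotes $\si_3$ at site $N$, then $\partial_NW_0^{(N)}=\frac12[\si_3^N,W_0^{(N)}]$. Hence $W_0^{(N)}$ commutes with $H_N-\frac\la2\si_3^N$, which is Doikou's conserved charge \cite{D04}; see also \cite{NRG,BGL}.

As in \cite{BB17}, the statement on $\mathcal V$ is algebraic, and no convergence of operators on a Hilbert space is asserted. That paper also lists, without proof, relations among the generators of each algebra. Commutation with the Hamiltonian does not depend on these relations, and we have neither used nor reproved them.\footnote{The relation for $[\mathsf X,[\mathsf Y,\tilde{\mathsf Y}]]$ needs a correction as printed in the arXiv version. In the representation $\pi$ its left side vanishes, whereas the lower right entry of its right side is $-2\mu^2(q+q^{-1})^3(q^4+q^2-1)$.}

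Finally, the proof of the Proposition uses only the bialgebra axioms and \eqref{bulk}. It applies unchanged to any chain, of higher spin or higher rank, whose density satisfies an identity of that form.

\end{document}
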